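\documentclass[fleqn]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\CBN}{\mathsf{CBN\mbox{-}NF}}
\newcommand{\aS}{\mathrm{s}}
\newcommand{\aNV}{\mathrm{nv}}
\newcommand{\aG}{\mathrm{g}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\can}{\mathrel{\triangleright}}

\begin{document}

\title{On the Exact Complexity of Deciding Call-by-Need}
\author{Claude}
\date{Autonomous unpublished manuscript}
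\institute{}
\maketitle

\begin{abstract}
Durand and Middeldorp decide in double exponential time whether a
left-linear rewrite system admits call by need computations to normal
form with respect to its linear growing approximation. We lower this
bound to a single exponential for orthogonal systems, and more generally
for systems with bounded overlap. We also prove matching lower bounds.
For the NV and growing approximations the problem is EXPTIME-complete on
orthogonal systems and 2EXPTIME-complete on left-linear systems. The
first reduction also shows that strong sequentiality of orthogonal
systems is EXPTIME-complete.
\end{abstract}

\section{Introduction}

By a theorem of Huet and L\'evy~\cite{HL91}, a term of an orthogonal
rewrite system that has a normal form can be normalized by contracting
needed redexes only. Since needed redexes cannot be computed in general,
they singled out the decidable class of strongly sequential systems, in
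which a needed redex can be found from the left-hand sides alone. Klop
and Middeldorp~\cite{KM91} simplified the decidability proof. Larger
decidable classes, which use part of the right-hand sides, are due to
Oyamaguchi~\cite{O93}, Comon~\cite{C00}, Jacquemard~\cite{J96}, and
Nagaya and Toyama~\cite{NT02}. Durand and Middeldorp~\cite{DM97,DM05}
recast the subject in terms of classes $\CBN_\alpha$, where $\alpha$ is
an approximation such as the strong ($\aS$), the NV ($\aNV$), or the
growing ($\aG$) one.

Two complexity results are the closest to ours. Comon~\cite{C00} decides
strong sequentiality of left-linear systems in exponential time. Durand
and Middeldorp~\cite{DM09} decide membership of a left-linear system of
size $n$ in $\CBN_\aNV$ or $\CBN_\aG$ in time $2^{2^{O(n^2)}}$, and ask
whether this can be improved. We know of no better bound for orthogonal
systems and of no earlier hardness result for these classes. Problem~8
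of the RTA list~\cite{RTA}, posed by Middeldorp in 1991, asks whether
deciding strong sequentiality of orthogonal systems is NP-complete. Part
of Problem~80, posed by Comon, asks for its complexity in the linear and
orthogonal cases.

In this paper we decide membership in $\CBN_\aS$, $\CBN_\aNV$, and
$\CBN_\aG$ in time $2^{O(n^4)}$ for orthogonal systems, the setting of
the theorem of Huet and L\'evy. The algorithm applies to every
left-linear system. It takes time $2^{n^{O(k)}}$ if at most $k$ redex
patterns can share a position, and never more than double exponential
time. We then show that no further exponential can be removed. For
orthogonal systems all three problems are EXPTIME-complete, and so is
strong sequentiality. The answer to Problem~8 is therefore negative
unless $\mathrm{NP}=\mathrm{EXPTIME}$. For arbitrary left-linear
systems, membership in $\CBN_\aNV$ and $\CBN_\aG$ is 2EXPTIME-complete.

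The upper bound starts from the saturated automaton
of~\cite{J96,DM09} and replaces the subsequent subset construction by
linear algebra. Linear algebra is a classical way to exploit unambiguity
in automata (Stearns and Hunt~\cite{SH85}, Seidl~\cite{S90}), and
keeping only a basis of partial solutions is the rank-based approach of
Bodlaender \textsl{et al.}~\cite{BCKN15}. Our contribution is to show
that bounded overlap makes normalizability a bilinear test of small
dimension, and that the quantification over all redexes can be absorbed
into a polynomial in few variables. As in~\cite{DM09}, growing
approximations are right-linear. Our lower bounds also hold for the more
liberal growing approximation of~\cite{NT02,DM05}, which agrees with
ours on the systems we construct, but we do not claim the upper bound
for it. Computations to root-stable form are not treated.

Section~\ref{prelim} fixes the definitions. Section~\ref{basic} develops
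the bilinear test, Section~\ref{cbn} derives the decision procedure, and
Section~\ref{complexity} bounds its running time. The lower bounds are
proved in Sections~\ref{orth} and~\ref{leftlin}.

\section{Preliminaries}
\label{prelim}

For background on rewriting and tree automata see~\cite{BN98,TATA}.
Throughout, $\RR$ is a finite left-linear term rewriting system (TRS)
over a finite signature $\FF$ that contains a constant. Left-hand sides
are not variables. The size $n$ of $\RR$ is the total size of its rules
plus the number of function symbols plus the sum of their arities. Let
$\GG=\FF\cup\{\bullet\}$ with $\bullet$ a fresh constant. Contexts are
ground and have exactly one hole.

We use the approximations of~\cite{DM09}. In $\RR_\aS$ each right-hand
side is replaced by a fresh variable. In $\RR_\aNV$ each variable
occurrence in a right-hand side is replaced by a fresh variable. A TRS
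is \emph{growing} if variables common to both sides of a rule have depth
$1$ in the left-hand side, and $\RR_\aG$ is any linear growing TRS that
results from replacing some variable occurrences in right-hand sides by
fresh variables. Our results hold for every such choice. For
$\alpha\in\{\aS,\aNV,\aG\}$ the TRS $\RR_\alpha$ is linear and growing
and has the same left-hand sides as $\RR$.

Fix $\alpha$ and let $\to$ be the rewrite relation of $\RR_\alpha$ on
$\TT(\GG)$. Fresh variables may be instantiated by arbitrary ground
terms. Let $\NF$ be the set of normal forms in $\TT(\FF)$, so its
members do not contain $\bullet$, and let
\[
W=\{t\in\TT(\GG)\mid t\to^* u\text{ for some }u\in\NF\}.
\]
A redex position $p$ of $s\in\TT(\FF)$ is \emph{needed} if
$s[\bullet]_p\notin W$. A term in $\TT(\FF)$ is \emph{free} if it is
reducible and has no needed redex position. By definition,
$\RR\in\CBN_\alpha$ if and only if there is no free term.

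A \emph{redex occurrence} in a ground term $t$ is a pair $(p,l)$ such
that $t|_p$ is an instance of the left-hand side $l$, taken up to
renaming. It \emph{covers} the positions $p{\cdot}o$ with $o$ a
non-variable position of $l$. The \emph{overlap degree} of $\RR$ is the
largest number of redex occurrences that cover one position of a ground
term. It is at most $n$, because an occurrence covering a given position
is determined by $l$ and $o$. For orthogonal TRSs it is at most $1$.

\section{Basic Construction}
\label{basic}

Let $k$ with $1\leqslant k\leqslant n$ be a given upper bound on the
overlap degree, and put
\[
d=\sum_{j=0}^{k}\binom{n}{j},\qquad\text{so that}\qquad
n+1\leqslant d\leqslant\min\{(n+1)^k,2^n\}.
\]
In this section we express the condition $C[t]\in W$ by a scalar product
of dimension at most $2d$, and we construct a deterministic automaton
for $W$ with $2^{O(d^2)}$ states.

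\subsection{Step 1}

Let $M$ be the set of non-variable subterms of left-hand sides, up to
renaming. For ground $u$ let $I(u)$ be the set of $\pi\in M$ of which
$u$ is an instance. By left-linearity, $I(f(u_1,\dots,u_r))$ is
determined by $f$ and $I(u_1),\dots,I(u_r)$. Let $\JJ$ be the set of
subsets of $M$ with at most $k$ elements, so $|\JJ|\leqslant d$. Define
$\chi(u)\in\{0,1\}^\JJ$ by $\chi(u)_J=1$ if and only if
$J\subseteq I(u)$.

\begin{lemma}
\label{linear}
For every context $C$ there is a vector $\lambda(C)\in\mathbb{Z}^\JJ$,
with entries of absolute value at most $2^n$, such that for all
$u\in\NF$
\[
\lambda(C)\cdot\chi(u)=
\begin{cases}
1&\text{if $C[u]\in\NF$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
If $C[u]\notin\NF$ for all $u\in\NF$, take $\lambda(C)=0$. Otherwise fix
$u_0\in\NF$ with $C[u_0]\in\NF$. In particular $\bullet$ does not occur
in $C$. Let $o$ be the position of the hole and let $u\in\NF$. A redex
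occurrence in $C[u]$ is not rooted inside $u$. It must cover $o$, since
by left-linearity it would otherwise be present in $C[u_0]$.

Let $K$ be the set of pairs $(p,l)$ with $p$ strictly above $o$ that are
redex occurrences covering $o$ in $C[v]$ for some ground $v$. Then
$|K|\leqslant n$. For $\kappa=(p,l)\in K$ with $o=p{\cdot}o'$ put
$\pi_\kappa=l|_{o'}$. By left-linearity the set of redex occurrences in
$C[u]$ is $K_u=\{\kappa\in K\mid\pi_\kappa\in I(u)\}$. As
$|K_u|\leqslant k$,
\[
\sum_{K'\subseteq K_u}(-1)^{|K'|}
=\sum_{K'\subseteq K,\ |K'|\leqslant k}
(-1)^{|K'|}\,\chi(u)_{\{\pi_\kappa\mid\kappa\in K'\}}.
\]
The left side is $1$ if $K_u$ is empty and $0$ otherwise. The right side
is a linear form in $\chi(u)$ whose coefficients depend only on $C$.
\qed
\end{proof}

\subsection{Step 2}

Next we take rewriting into account. Let $x$ be a variable. For contexts
$C$ and $C'$ write $C\Rightarrow C'$ if $C[v]\to^*C'[v]$ for all ground
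$v$. Define
\begin{align*}
\Pat(t)&=\{\pi\in M\cup\{x\}\mid
 t\to^*v\text{ for some instance $v$ of $\pi$}\},\\
\Acc(C)&=\{\pi\in M\cup\{x\}\mid
 C[v]\in W\text{ for all ground instances $v$ of $\pi$}\},\\
\Vect(t)&=\{\chi(u)\mid t\to^*u\in\NF\},\\
\Lambda(C)&=\{\lambda(C')\mid C\Rightarrow C'\}.
\end{align*}
These sets are finite. By Lemma~\ref{linear},
$\lambda\cdot\chi\in\{0,1\}$ for all $\lambda\in\Lambda(C)$ and
$\chi\in\Vect(t)$.

\begin{lemma}
\label{split}
Let $t\in\TT(\GG)$. We have $C[t]\in W$ if and only if
\begin{enumerate}
\item $\Pat(t)\cap\Acc(C)\neq\varnothing$, or
\item $\lambda\cdot\chi=1$ for some $\lambda\in\Lambda(C)$ and
$\chi\in\Vect(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (2) says that $t\to^*u$, $C\Rightarrow C'$, and $C'[u]\in\NF$
for some $u$ and $C'$. So each condition implies $C[t]\in W$. For the
converse we use induction on the length of a rewrite sequence from
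$C[t]$ to $\NF$. If the length is zero then (2) holds. Otherwise let the
first step apply $l\to r$ at position $p$, and let $o$ be the position
of the hole.

If $p$ is at or below $o$, the step is $C[t]\to C[t_1]$ with $t\to t_1$.
Since $\Pat(t_1)\subseteq\Pat(t)$ and $\Vect(t_1)\subseteq\Vect(t)$, the
induction hypothesis gives the result.

Suppose that $p$ is parallel to $o$, or that $o$ lies at or below the
place of a variable of $l$ that occurs in $r$. As $l$ and $r$ are
linear, the step is $C[t]\to C_1[t]$ with $C\Rightarrow C_1$. Since
$\Acc(C_1)\subseteq\Acc(C)$ and $\Lambda(C_1)\subseteq\Lambda(C)$, the
induction hypothesis applies again.

Two cases remain. If $o$ lies at or below the place of a variable of $l$
that is absent from $r$, put $\pi=x$. If $o=p{\cdot}o'$ for a
non-variable position $o'\neq\varepsilon$ of $l$, put $\pi=l|_{o'}$. The
variables of $l|_{o'}$ have depth at least $2$ in $l$, so they are
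absent from $r$. In both cases $t$ is an instance of $\pi$, and for
every ground instance $v$ of $\pi$ the term $C[v]$ rewrites to the
second term of the given sequence. Hence (1) holds.
\qed
\end{proof}

Identifying subsets of $M\cup\{x\}$ with their characteristic vectors,
we put
\[
\varphi(t)=\Bigl(\Pat(t),\sum_{\chi\in\Vect(t)}\chi\Bigr),\qquad
\psi(C)=\Bigl(\Acc(C),\sum_{\lambda\in\Lambda(C)}\lambda\Bigr).
\]
These are integer vectors of dimension $D=|M|+1+|\JJ|\leqslant 2d$. The
entries of $\varphi(t)$ lie between $0$ and $2^n$, because $\chi(u)$
depends only on $I(u)$. The vectors $\psi(C)$ are used in proofs and are
never computed.

\begin{corollary}
\label{bilinear}
$C[t]\in W$ if and only if $\psi(C)\cdot\varphi(t)\neq0$.
\end{corollary}
\begin{proof}
The product equals $|\Pat(t)\cap\Acc(C)|$ plus the number of pairs
$(\lambda,\chi)$ that satisfy condition (2) of Lemma~\ref{split}.
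\qed
\end{proof}

\subsection{Step 3}

Write $t\sim t'$ if, for all contexts $C$, $C[t]\in W$ is equivalent to
$C[t']\in W$. This is a congruence on $\TT(\GG)$. The \emph{type} of $t$
is the pair consisting of $\Pat(t)$ and the linear span of $\Vect(t)$
over the two-element field. A subspace is spanned by at most $d$
vectors, so there are at most $N=2^{n+d^2}$ types.

\begin{lemma}
\label{type}
If $t$ and $t'$ have the same type then $t\sim t'$.
\end{lemma}
\begin{proof}
The products $\lambda\cdot\chi$ in Lemma~\ref{split} are $0$ or $1$. So
condition (2) holds if and only if some $\lambda\in\Lambda(C)$, read
modulo $2$, does not vanish on the span of $\Vect(t)$. Thus both
conditions depend on $t$ only through its type.
\qed
\end{proof}

To compute types we use the saturation construction, which goes back to
Comon and Jacquemard. The following is the result
of~\cite[Sect.~3]{DM09} with the time bound of~\cite[Sect.~5]{DM09}. The
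transitions constructed there do not depend on the final states, so the
result holds for all states at once.

\begin{proposition}
\label{saturation}
Let $\to$ be the rewrite relation of a linear growing TRS of size at
most $n$. Let $\cA$ be a bottom-up tree automaton over $\GG$ with state
set $Q$, all of whose states are accessible. In time $(|Q|+n)^{O(n)}$
one can compute a tree automaton $\CC$, with at most $n+1$ additional
states, such that for all $t\in\TT(\GG)$ and $q\in Q$ we have
$t\to_\CC^*q$ if and only if $t\to^*u\to_\cA^*q$ for some
$u\in\TT(\GG)$.
\qed
\end{proposition}

\begin{lemma}
\label{dfa}
In time $2^{O(nd^2)}$ one can construct a complete deterministic tree
automaton $\EE$ for $W$ with at most $N$ states, with the following
properties. Each state stands for a ground term $e$ and is stored with
$\varphi(e)$. The state $e(t)$ reached on $t\in\TT(\GG)$ satisfies
$e(t)\sim t$.
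\end{lemma}
\begin{proof}
Let $\cA$ be the accessible deterministic automaton whose state on $u$
consists of $I(u)$ and the truth value of $u\in\NF$. It has at most
$2^{n+1}$ states. We obtain $\cA$ and the automaton $\CC$ of
Proposition~\ref{saturation} in time $2^{O(n^2)}$. Let $t{\downarrow}$
be the set of states of $\CC$ reachable from $t$. In time $2^{O(n^2)}$
we can compute $f(t_1,\dots,t_r){\downarrow}$ from the sets
$t_i{\downarrow}$. Within the same bound we can read off $\Pat(t)$ and
$\Vect(t)$ from $t{\downarrow}$, and hence $\varphi(t)$ and the type of
$t$.

We maintain an initially empty set of terms $e$ with distinct types,
each represented by $e{\downarrow}$. While there are $f\in\GG$ and
members $e_1,\dots,e_r$ ($r\geqslant0$) for which no transition has been
defined, we compute the type of $f(e_1,\dots,e_r)$. We add this term if
its type is new, and direct the transition to the member of that type.
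At most $(n+1)N^n$ transitions are created, which gives the time bound.
As $\sim$ is a congruence, Lemma~\ref{type} and induction on $t$ yield
$e(t)\sim t$. The final states are those $e$ with $e\in W$, that is,
with $\Vect(e)\neq\varnothing$.
\qed
\end{proof}

As an illustration take the orthogonal TRS of~\cite[Sect.~4]{DM09}, with
left-hand sides $f(a,g(x,a))$, $f(b,g(a,x))$, $f(x,a)$, and $g(b,b)$.
For $C=f(a,\square)$ the form of Lemma~\ref{linear} is
$\chi_\varnothing-\chi_{\{a\}}-\chi_{\{g(x,a)\}}$. The normal form
$g(a,a)$ matches both $g(x,a)$ and $g(a,x)$, but no context tests both
patterns. If the second left-hand side is changed to $f(a,g(a,x))$, the
overlap degree becomes $2$ and the form acquires the summands
$-\chi_{\{g(a,x)\}}+\chi_{\{g(x,a),g(a,x)\}}$.

\section{Call by Need Computations to Normal Form}
\label{cbn}

We now search for a free term. Following~\cite{C00,DM09}, we record the
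states that arise when one redex is replaced by $\bullet$. For
$t\in\TT(\FF)$ let
\[
P(t)=\{e(t[\bullet]_p)\mid p\text{ is a redex position of }t\}.
\]
The \emph{head} of $t$ consists of $e(t)$, $I(t)$, and the truth value
of $P(t)\neq\varnothing$. The \emph{profile} of $t$ consists of its head
and $P(t)$. A term $t$ is free if and only if $P(t)$ is a non-empty set
of final states.

The profile of $t=f(t_1,\dots,t_r)$ can be computed from the profiles of
the $t_i$. Indeed, $P(t)$ consists of the targets of the transitions for
\[
f(e(t_1),\dots,e(t_{i-1}),e,e(t_{i+1}),\dots,e(t_r))
\qquad(1\leqslant i\leqslant r,\ e\in P(t_i)),
\]
together with $e(\bullet)$ if $I(t)$ contains a left-hand side.
Enumerating all profiles could cost another exponential. To avoid this
we associate with $t$ the polynomial
\[
\Phi_t(z)=\prod_{e\in P(t)}z\cdot\varphi(e)
\]
in the variables $z=(z_1,\dots,z_D)$. Its degree is at most $N$.

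\begin{lemma}
\label{exchange}
Let $t,t_1,\dots,t_j\in\TT(\FF)$ have the same head, and let $\Phi_t$ be
a rational linear combination of $\Phi_{t_1},\dots,\Phi_{t_j}$. If
$C[t]$ is free then $C[t_i]$ is free for some $i$.
\end{lemma}
\begin{proof}
By Corollary~\ref{bilinear} and Lemma~\ref{dfa}, a term $v\in\TT(\FF)$
satisfies $\Phi_v(\psi(C))\neq0$ if and only if
$C[v[\bullet]_p]\in W$ for all redex positions $p$ of $v$. So
$\Phi_t(\psi(C))\neq0$, and therefore $\Phi_{t_i}(\psi(C))\neq0$ for
some $i$. Hence no redex inside $t_i$ is needed in $C[t_i]$.

Since $I(t)=I(t_i)$, the terms $C[t]$ and $C[t_i]$ have the same redex
positions strictly above or parallel to the hole. Let $p$ be one of
them. If $p$ is above the hole then
$C[t_i][\bullet]_p=C[t][\bullet]_p$. If $p$ is parallel to the hole
then these two terms are related by $\sim$, because $e(t)=e(t_i)$. In
both cases $C[t_i][\bullet]_p\in W$. Finally, $t_i$ is reducible if and
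only if $t$ is, so $C[t_i]$ is reducible.
\qed
\end{proof}

Starting from $L=\varnothing$, we apply the following rule as long as
possible.
\begin{quote}
Choose $f\in\FF$ and $t_1,\dots,t_r\in L$ ($r\geqslant0$) such that, for
$t=f(t_1,\dots,t_r)$, the polynomial $\Phi_t$ is outside the rational
span of the $\Phi_v$ with $v\in L$ of the same head as $t$. Add $t$ to
$L$.
\end{quote}
The polynomials kept for one head are linearly independent and of
bounded degree, so the process stops. Let $L$ denote the final set.

\begin{lemma}
\label{represent}
If $C[t]$ is free then $C[v]$ is free for some $v\in L$.
\end{lemma}
\begin{proof}
We use induction on $t=f(t_1,\dots,t_r)$, for all $C$ simultaneously.
Applying the induction hypothesis to one argument after the other gives
$v_1,\dots,v_r\in L$ such that $C[f(v_1,\dots,v_r)]$ is free. The rule
does not apply to $f(v_1,\dots,v_r)$, so Lemma~\ref{exchange} provides
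$v$.
\qed
\end{proof}

\begin{theorem}
\label{correct}
We have $\RR\in\CBN_\alpha$ if and only if $L$ contains no free term.
\end{theorem}
\begin{proof}
Take $C=\square$ in Lemma~\ref{represent}.
\qed
\end{proof}

\section{Complexity Analysis}
\label{complexity}

The members of $L$ are stored as profiles. This suffices to apply the
rule and to test freeness. There are at most $2^{n+1}N$ heads. The
polynomials of degree at most $N$ in $D\leqslant2d$ variables form a
space of dimension at most $(N+1)^{2d}=2^{O(d^3)}$. Hence
$|L|\leqslant2^{O(d^3)}$.

Each of the $|L|+1$ rounds inspects at most $n(|L|+1)^n=2^{O(nd^3)}$
candidates. The profile of a candidate is obtained by at most $nN+2$
look-ups in $\EE$ and one matching step. The coefficients of its
polynomial are non-negative integers bounded by $(2^nD)^N$, so they have
$2^{O(d^2)}$ bits. Expanding the product and testing linear dependence
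over $\mathbb{Q}$ take time polynomial in this bit length and the
dimension. Together with Lemma~\ref{dfa}, the total time is
$2^{O(nd^3)}$. For orthogonal TRSs we take $k=1$ and $d=n+1$. For
arbitrary left-linear TRSs we may take $k=n$ and $d=2^n$.

\begin{theorem}
\label{upper}
Let $\alpha\in\{\aS,\aNV,\aG\}$. Given a left-linear TRS of size $n$ and
a bound $k\geqslant1$ on its overlap degree, membership in $\CBN_\alpha$
is decidable in time $2^{O(nd^3)}$, where
$d=\sum_{j\leqslant k}\binom{n}{j}$. This is $2^{O(n^4)}$ for orthogonal
TRSs, single exponential for every fixed $k$, and $2^{2^{O(n)}}$ in
general.
\qed
\end{theorem}

\section{Lower Bound for Orthogonal Systems}
\label{orth}

Seidl~\cite{S94} proved that it is EXPTIME-complete to decide whether
given deterministic top-down tree automata $\cA_1,\dots,\cA_m$ over a
ranked alphabet $\Sigma$ accept a common tree. We reduce from this
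problem. We may assume that $m\geqslant2$, that $\Sigma$ contains a
constant, and that no constant is accepted by all the automata.

Let $Q$ be the disjoint union of the state sets $Q_1,\dots,Q_m$. For
$q\in Q_i$ and $a\in\Sigma$ of arity $r$, the transition
$\delta(q,a)\in Q_i^r$ may be undefined. The set $T_q$ of trees accepted
from $q$ contains $a(w_1,\dots,w_r)$ if and only if $\delta(q,a)$ is
defined and $w_j\in T_{\delta(q,a)_j}$ for all $j$.

A \emph{configuration} is a set $X\subseteq Q$ with at most one state
from each $Q_i$. It is \emph{live} if $|X|=m$ and
$\bigcap_{q\in X}T_q\neq\varnothing$, and \emph{dead} otherwise. The
question is whether the set $X_0$ of initial states is live. Put
\[
X_{a,j}=\{\delta(q,a)_j\mid q\in X\text{ and $\delta(q,a)$ is defined}\}.
\]
Singletons are dead, and so are subsets of dead configurations. If $X$
is dead and $a$ is not a constant, then $X_{a,j}$ is dead for some $j$.
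Otherwise witnesses $w_j$ for all the $X_{a,j}$ would give a witness
$a(w_1,\dots,w_r)$ for $X$.

\subsection{The Rewrite System}

The signature has a constant $0$, unary symbols $c$ and $\init$, and a
symbol $f_a$ for each $a\in\Sigma$. If $a$ is a constant then $f_a$ has
$m$ arguments. If $a$ has arity $r\geqslant1$ then $f_a$ has one
argument for each $q\in Q$, called \emph{register} $q$, followed by $r$
arguments called \emph{children}. All variables in the patterns below
are distinct, and $\one$ abbreviates $c(y)$ with $y$ a fresh variable.

For a configuration $X$ and $a\in\Sigma$ we define a pattern $B(X,a)$
with root $f_a$. If $a$ is not a constant, it has a variable in each
register $q\in X$. If $a$ is a constant, it has a variable in each
argument $i$ such that $a\in T_q$ for some $q\in X\cap Q_i$. All its
other arguments are $0$. For $Y\subseteq X$, every instance of $B(Y,a)$
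is an instance of $B(X,a)$. The left-hand sides of $\RR$ are as follows.
\begin{description}
\item[(L1)] $f_a(\one,\dots,\one)$ for each constant $a$.
\item[(L2)] $\ell(q,a,j,b)$ for each $a$ of arity $r\geqslant1$, each
$q$ with $\delta(q,a)$ defined, $1\leqslant j\leqslant r$, and
$b\in\Sigma$. This term has root $f_a$. Register $q$ is $\one$ and the
other registers are $0$. Child $j$ is $B(\{\delta(q,a)_j\},b)$ and the
other children are $\one$.
\item[(L3)] $\init(B(X_0,a))$ for each non-constant $a$.
\end{description}
Each left-hand side has a variable at depth $2$, and we take such a
variable as its right-hand side. So the three approximations coincide:
\emph{a redex rewrites to every ground term}. The TRS is computable in
polynomial time.

\begin{lemma}
$\RR$ is orthogonal.
\end{lemma}
\begin{proof}
Distinct terms $\ell(q,a,j,b)$ and $\ell(q',a,j',b')$ clash in register
$q$ if $q\neq q'$, and in child $j$ otherwise. Distinct terms (L3) clash
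just below the root. So there are no root overlaps. The proper
non-variable subterms of left-hand sides are $0$, $\one$, patterns
$B(X,a)$ with $a$ not a constant, and patterns $B(\{q\},a)$ with $a$ a
constant. No left-hand side has root $0$ or $c$. A pattern of the third
kind clashes with (L2) because its children are $0$. A pattern of the
fourth kind has an argument $0$, as $m\geqslant2$, and so clashes with
(L1).
\qed
\end{proof}

Adapting terminology of~\cite{KM91}, we call a ground term \emph{soft}
if it rewrites in zero or more steps to a redex, and \emph{rigid}
otherwise. A soft term is reducible and rewrites to every ground term.
For a linear term $\pi$, write $t\can\pi$ if $t\to^*v$ for some instance
$v$ of $\pi$. We say that $f(t_1,\dots,t_r)$ \emph{fits} $\pi$ if
$\pi=f(\pi_1,\dots,\pi_r)$ and $t_i\can\pi_i$ for all $i$. We use three
facts.
\begin{description}
\item[(F1)] A term is soft if and only if it fits a left-hand side.
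\item[(F2)] If $t$ is rigid and $\pi$ is not a variable, then $t\can\pi$
if and only if $t$ fits $\pi$.
\item[(F3)] If $p\neq\varepsilon$ is a redex position of $t$ and
$t[\bullet]_p$ fits $\pi$, then $t$ fits $\pi$. In particular
$t[\bullet]_p$ is rigid if $t$ is.
\end{description}
The first two hold because no root step is possible before the term has
become a redex. The third holds because $t|_p\to\bullet$.

\subsection{Correctness}

\begin{lemma}
\label{live}
If $X_0$ is live then there is a free term.
\end{lemma}
\begin{proof}
Fix a constant $a_0\in\Sigma$ and the redex
$\Delta=f_{a_0}(c(0),\dots,c(0))$. For a configuration $X$ with $|X|=m$
and a tree $w\in\bigcap_{q\in X}T_q$, define a term $[X,w]$ as follows.
If $w$ is a constant $a$ then $[X,w]=f_a(\Delta,\dots,\Delta)$. If
$w=a(w_1,\dots,w_r)$ with $r\geqslant1$, then $[X,w]$ has root $f_a$,
its registers in $X$ are $\Delta$, its other registers are $0$, and its
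child $j$ is $[X_{a,j},w_j]$. By induction every $[X,w]$ is soft, since
it fits (L1) or $\ell(q,a,1,b)$ for any $q\in X$ and $b\in\Sigma$.

Let $w_0$ be accepted by all the automata and put $s=\init([X_0,w_0])$.
As $w_0$ is not a constant, $s$ is soft. No term $[X,w]$ is a redex,
since none has an argument with root $c$. Nor is $s$ a redex, since the
children of $[X_0,w_0]$ differ from $0$. So the redexes of $s$ are
exactly the inserted copies of $\Delta$.

Consider such a copy, at position $p$. It is an argument of some $[X,w]$
and corresponds to a state $q\in X$: it is register $q$, or it is
argument $i$ with $q\in Q_i$. Let $b$ be the root of $w$. After the copy
is replaced by $\bullet$, the term $[X,w]$ fits $B(\{q\},b)$, because
this pattern has a variable at the place of $\bullet$ and all other
arguments are $0$ or soft.

If the parent of $[X,w]$ is $s$, then the modified parent fits
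$\init(B(X_0,b))$. Otherwise $[X,w]$ is child $j$ of some $[X',w']$ with
root $f_a$, and $q=\delta(q',a)_j$ for some $q'\in X'$. Then the
modified parent fits $\ell(q',a,j,b)$. In both cases the modified parent
is soft, so it rewrites to the original one. Therefore
$s[\bullet]_p\to^*s\to^*0\in\NF$.
\qed
\end{proof}

Call a redex position $p$ of $t$ \emph{safe} if the subterms of
$t[\bullet]_p$ at all prefixes of $p$ are rigid. In a rewrite sequence
from $t[\bullet]_p$ there can then be no first step above $p$. So
$\bullet$ is never erased, and safe positions are needed.

\begin{lemma}
\label{dead}
Suppose that $X_0$ is dead and let $t\in\TT(\FF)$ be reducible.
\begin{enumerate}
\item The term $t$ has a safe position.
\item If $t$ is soft and $X$ is dead, then $t$ has a safe position $p$
such that $t[\bullet]_p\can B(X,b)$ holds for no $b\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
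We use induction on $t$. If $t$ is a redex, take $p=\varepsilon$. If $t$
is rigid, a safe position in a reducible argument gives a safe position
of $t$ by (F3). So let $t$ be soft and not a redex. It fits a left-hand
side $\ell$. It suffices to prove (2), because $\varnothing$ is dead.

To \emph{enter} a proper soft subterm $v$ of $t$ means to choose $p$
inside $v$ by part (1) of the induction hypothesis. Let $v'$ be the
result of placing $\bullet$ there. It is rigid and its root is neither
$0$ nor $c$. So neither $v'\can0$ nor $v'\can\one$ holds. To enter $v$
\emph{with} a dead configuration $Z$ means to use part (2) instead. Then
in addition $v'\can B(Z',b)$ fails for all $Z'\subseteq Z$ and all $b$.

In each case below we choose $p$ such that the proper subterms of
$t'=t[\bullet]_p$ along $p$ are rigid, and $t'$ fits neither a left-hand
side nor a pattern $B(X,b)$. By (F1) and (F2) this proves (2). By (F3)
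we only have to consider patterns that $t$ fits.

\smallskip\noindent
\emph{Case 1: $\ell=f_a(\one,\dots,\one)$ is of the form (L1).}
Every argument of $t$ is soft or has root $c$. At least one is soft, as
$t$ is not a redex. Since $X$ is dead, some argument $i$ of $B(X,a)$ is
$0$. If argument $i$ of $t$ is soft, enter it. Otherwise $t$ does not
fit $B(X,a)$, and we enter any soft argument. Either way $t'$ fits
neither $\ell$ nor $B(X,a)$.

\smallskip\noindent
\emph{Case 2: $\ell=\init(B(X_0,a))$.}
Write $t=\init(v)$. If $v$ is soft, enter it with $X_0$. Otherwise $v$
is rigid and fits $B(X_0,a)$ without being an instance of it. So $v$ has
a soft argument at a place where $B(X_0,a)$ has $0$. Enter that
argument. The modified $v$ is rigid by (F3), has root $f_a$, and does
not fit $B(X_0,a)$. Either way $t'$ fits no term (L3).

\smallskip\noindent
\emph{Case 3: $\ell=\ell(q,a,j,b)$.}
Let $Y\subseteq Q$ be the set of soft registers of $t$. Since $t$ fits
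$\ell$, register $q$ has root $c$ if it is rigid, and every other rigid
register is $0$. Likewise child $j$ has root $f_b$ if it is rigid, and
every other rigid child has root $c$. So $t$ does not fit $B(X,a)$ if it
has a rigid child. We use the first of the following subcases that
applies.
\begin{enumerate}
\item[(a)] $Y\not\subseteq X$. Enter a register in $Y\setminus X$. The
pattern $B(X,a)$ and all left-hand sides with root $f_a$ have $0$ or
$\one$ there.

\item[(b)] $Y\neq\varnothing$ and some child is rigid. Then $t$ does not
fit $B(X,a)$. Entering any register in $Y$ excludes all left-hand sides.

\item[(c)] $Y=\varnothing$ and child $j$ is rigid. Then $t$ does not fit
$B(X,a)$, and register $q$ and child $j$ show that $\ell$ is the only
left-hand side that $t$ fits. If another child is soft, enter it.
Otherwise, as $t$ is not a redex, child $j$ fits
$B(\{\delta(q,a)_j\},b)$ without being an instance of it. As in Case~2,
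enter a soft argument of child $j$ at a place where this pattern has
$0$. Either way $t'$ does not fit $\ell$.

\item[(d)] In the remaining case $Y\subseteq X$. Moreover, either
$Y=\varnothing$ and child $j$ is soft, or all children are soft. Let $Z$
be the set of states $q'$ such that $t$ fits some $\ell(q',a,j',b')$. If
register $q$ is rigid then $Z=\{q\}$. Otherwise all rigid registers are
$0$, so $Z\subseteq Y\subseteq X$. Thus $Z$ is a dead configuration.

There is an $i$ such that child $i$ is soft and $Z_{a,i}$ is dead. If
$Y=\varnothing$, take $i=j$, for which $Z_{a,j}$ is a singleton.
Otherwise take any $i$ with $Z_{a,i}$ dead. Enter child $i$ with
$Z_{a,i}$. This excludes $B(X,a)$, whose child $i$ is $0$, and every
$\ell(q',a,j',b')$ with $j'\neq i$, whose child $i$ is $\one$. It also
excludes every $\ell(q',a,i,b')$ with $q'\in Z$, because
$\delta(q',a)_i\in Z_{a,i}$.
\qed
\end{enumerate}
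\end{proof}

\begin{theorem}
\label{exptime}
For each $\alpha\in\{\aS,\aNV,\aG\}$, membership of orthogonal TRSs in
$\CBN_\alpha$ is EXPTIME-complete.
\end{theorem}
\begin{proof}
By Lemmata~\ref{live} and~\ref{dead}, $\RR\in\CBN_\alpha$ if and only if
the automata accept no common tree. As EXPTIME is closed under
complement, this proves hardness. Theorem~\ref{upper} gives the upper
bound.
\qed
\end{proof}

To pass to strong sequentiality, let $\alpha=\aS$ and read $\bullet$ as
the symbol $\Omega$ of~\cite{HL91}. Write $t\leqslant t'$ if $t'$
results from $t$ by replacing some occurrences of $\bullet$ by terms in
$\TT(\GG)$. A position $p$ of $\bullet$ in $t$ is an \emph{index} if no
$t'\geqslant t$ with $t'|_p=\bullet$ belongs to $W$. An orthogonal TRS
is \emph{strongly sequential} if every term in $\TT(\GG)$ that contains
$\bullet$ but no redex has an index. (Admitting variables in these terms
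amounts to adding a fresh constant to $\FF$, which affects none of our
proofs.)

\begin{corollary}
Strong sequentiality of orthogonal TRSs is EXPTIME-complete.
\end{corollary}
\begin{proof}
A non-empty orthogonal TRS is strongly sequential if and only if it
belongs to $\CBN_\aS$. This is known~\cite{DM97}, and we recall the
argument.

Suppose that the TRS is strongly sequential and $s$ is reducible.
Replacing the outermost redexes of $s$ by $\bullet$ gives a term $t$
without redexes. An index $p$ of $t$ is needed in $s$, because
$t\leqslant s[\bullet]_p$.

Conversely, let $t$ contain $\bullet$ but no redex. Choose a redex
$\Delta\in\TT(\FF)$ whose proper subterms are normal forms, and obtain
$s$ by replacing every $\bullet$ in $t$ by $\Delta$. By orthogonality
these copies are the only redexes of $s$. Let $p$ be needed in $s$. If
$t'\geqslant t$ and $t'|_p=\bullet$ then $s[\bullet]_p\to^*t'$, so
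$t'\notin W$. Hence $p$ is an index.
\qed
\end{proof}

In particular, the exponential bound of Comon~\cite{C00} for left-linear
TRSs is matched by EXPTIME-hardness.

\section{Lower Bound for Left-Linear Systems}
\label{leftlin}

We finally show that the second exponential is unavoidable when overlaps
are unrestricted. Every language in 2EXPTIME is accepted by an
alternating Turing machine $\MM$ in exponential space~\cite{CKS81}. Fix
such a machine. We may assume that on input $w$ it uses $2^h$ cells,
with $h$ polynomial in $|w|$, and that each non-halting configuration
has two successors. Machine configurations are words of length $2^h$
over a fixed alphabet $\Gamma$, in which exactly one letter carries the
machine state. Letter $i$ of successor $j\in\{1,2\}$ is a fixed function
of $j$ and the letters $i-1$, $i$, $i+1$, with padding at the ends.

\subsection{A Succinct Automaton}

Let $\Sigma=\Gamma\cup\{\forall,\exists_1,\exists_2,\mathsf{acc}\}$,
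with all symbols binary. A \emph{shape} is a finite binary tree with
inner nodes labelled by $\Sigma$ and unlabelled leaves, written $*$. A
\emph{labelling} of a shape replaces each leaf by $0$ or $1$. A
\emph{succinct automaton} is a bottom-up tree automaton with state set
$\{0,1\}^b$, one final state, leaf transitions $0\to0^b$ and $1\to1^b$,
and for each $a\in\Sigma$ a Boolean circuit that decides whether
$a(y',y'')\to y$ is a transition. A shape is \emph{good} if for each of
its leaves some accepted labelling assigns $1$ to that leaf.

\begin{lemma}
\label{succinct}
From $w$ one can compute in polynomial time a succinct automaton that
has a good shape if and only if $\MM$ accepts $w$.
\end{lemma}
\begin{proof}
We use the customary encoding of computation trees. A \emph{block} has
the form
\[
\gamma_0(*,\gamma_1(*,\dots\gamma_{2^h-1}(*,z)\dots)),
\]
where $\gamma_0\cdots\gamma_{2^h-1}$ is a machine configuration. The
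node $\gamma_i$ is the \emph{cell} in \emph{column} $i$. The term $z$ is
$\mathsf{acc}(*,*)$ for an accepting configuration, $\forall(z_1,z_2)$
for a universal one, and $\exists_j(*,z_j)$ with $j\in\{1,2\}$ for an
existential one. Here $z_j$ is again a block, called successor $j$.
Rejecting configurations are not allowed. A shape is \emph{well formed}
if it is a block whose configuration is the initial one. It is
\emph{correct in column $i$} if letter $i$ of every successor block has
the value prescribed by its predecessor. Thus $\MM$ accepts $w$ if and
only if some well-formed shape is correct in all columns.

Our automaton accepts a labelling if and only if, for some $i<2^h$, the
shape is well formed and correct in column $i$, and every cell whose
leaf is labelled $1$ lies in column $i$. Read from the root, it guesses
$i$ in its first transition. From then on it stores $i$, the current
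column, a flag for the first block, the machine state seen so far in the
current block, the letter expected in column $i$, and the letters seen
in columns $i-1$, $i$, $i+1$ of the current block. These data take
$O(h)$ bits. Three further codes are reserved for the final state and
the two leaf states. Transitions can be checked in time polynomial in
$|w|$, so the circuits can be computed in polynomial time.

If a well-formed shape is correct in all columns, then every labelling
with a single $1$ is accepted, so the shape is good. Conversely, a good
shape is well formed. Applying goodness to the leaf in column $i$ of its
first block shows that it is correct in column $i$, for every $i$.
\qed
\end{proof}

By the standard introduction of variables for gates, we turn the circuit
for $a$ into a formula $\theta_a$ in conjunctive normal form over
variables numbered $1,\dots,m$, with $m\geqslant3b$ independent of $a$.
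There is a transition $a(y',y'')\to y$ if and only if the assignment
$yy'y''$ to the first $3b$ variables extends to a model of $\theta_a$.
We may assume that no clause is empty or tautological.

\subsection{The Rewrite System}

The signature has constants $0$, $1$, $\ch$, $\mu$, $\nu$, $\ok$,
$\bot$, a unary symbol $\tp$, a binary symbol $g$, and for each
$a\in\Sigma$ a symbol $f_a$ with $m$ arguments called \emph{bits}
followed by two \emph{children}. The TRS $\RR$ has the rules
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\ch\to0&\mu\to\nu&g(x,1)\to1&\ok\to\ok\\
\ch\to1&\nu\to0&g(0,0)\to0&\bot\to\bot
\end{array}
\]
and
\[
g(\nu,x)\to\ok\qquad
f_a(x_1,\dots,x_m,\ok,\ok)\to\ok\qquad
\tp(\ok)\to0,
\]
as well as a rule $l\to\bot$ for each of the following patterns $l$.
Arguments that are not mentioned are distinct variables.
\begin{description}
\item[(E1)] $g(0,x)$.
\item[(E2)] Root $f_a$, with one bit equal to $f(x_1,\dots,x_r)$ for a
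non-constant symbol $f$.
\item[(E3)] Root $f_a$, with the bits occurring in one clause of
$\theta_a$ set to the values that falsify it.
\item[(E4)] For $j\in\{1,2\}$, $1\leqslant i\leqslant b$, and
$\beta\in\{0,1\}$: root $f_a$, with bit $jb+i$ equal to $1-\beta$, and
with child $j$ either the constant $\beta$ or a pattern with some root
$f_{a'}$ whose bit $i$ is $\beta$.
\item[(E5)] $\tp(0)$, $\tp(1)$, and $\tp(\pi)$ where $\pi$ has some root
$f_a$ and one bit $i\leqslant b$ of $\pi$ is the complement of bit $i$
of the final state.
\end{description}
This TRS is left-linear and computable in polynomial time. Its
right-hand sides are constants, so $\RR_\aNV=\RR_\aG=\RR$.

A \emph{decoration} of a labelled shape is a term $\tp(t)$ in which $t$
arises by replacing each inner label $a$ by $f_a$ with bits in
$\{0,1\}$. Only (E3)--(E5) can match in a decoration. They check the
transitions, the agreement of states between parent and child, and the
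final state. Hence a labelling is accepted if and only if it has a
decoration in $\NF$.

\begin{lemma}
\label{goodfree}
If there is a good shape then there is a free term.
\end{lemma}
\begin{proof}
In a good shape replace each inner label $a$ by $f_a$ with all bits
$\ch$, replace each leaf by $g(\mu,\ch)$, and put $\tp$ above the root.
The redexes of the resulting term $s$ are the occurrences of $\ch$ and
$\mu$. Let $p$ be the position of one of them.

If $s|_p=\ch$, rewrite every $\mu$ in $s[\bullet]_p$ to $\nu$. Then
rewrite all leaves and inner nodes of the shape to $\ok$, from the
bottom up. This erases $\bullet$ and gives $\tp(\ok)\to0$.

If $s|_p=\mu$, choose an accepted labelling that assigns $1$ to the
corresponding leaf. The term $g(\bullet,\ch)$ rewrites to $1$, while
$g(\mu,\ch)$ and $\ch$ rewrite to both $0$ and $1$. So $s[\bullet]_p$
rewrites to every decoration of this labelling, and one of them is in
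$\NF$.
\qed
\end{proof}

\begin{lemma}
\label{minimal}
A free term of minimal size has the form $\tp(t)$ with $t\to^*\ok$.
\end{lemma}
\begin{proof}
None of $\ok$, $\bot$, $\bullet$ belongs to $W$. So if a rewrite
sequence from a non-constant term to $\NF$ has a root step, the first
one uses $g(x,1)\to1$, $g(0,0)\to0$, or $\tp(\ok)\to0$. It follows that
all arguments of a term in $W$ belong to $W$, with two possible
exceptions: $u_1$ in $g(u_1,u_2)$ when $u_2\to^*1$, and $u_1$ in
$\tp(u_1)$ when $u_1\to^*\ok$.

Let $s$ be a free term of minimal size. It is not a redex, since a redex
at the root is needed. So it has a reducible argument. By minimality
every reducible argument $s_i$ has a redex position $p$ with
$s_i[\bullet]_p\notin W$, whereas $s[\bullet]_{i\cdot p}\in W$. Hence
one of the two exceptions applies to argument $i$ of
$s[\bullet]_{i\cdot p}$.

If $s=g(s_1,s_2)$, it follows that $s_2$ is irreducible and
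$s_2\to^*1$. Then $s_2=1$ and $s$ is a redex, a contradiction. So
$s=\tp(t)$ and $t[\bullet]_p\to^*\ok$ for some $p$. Replacing $\bullet$
by $t|_p$ throughout this sequence gives $t\to^*\ok$.
\qed
\end{proof}

\begin{lemma}
\label{freegood}
If there is a free term then there is a good shape.
\end{lemma}
\begin{proof}
Let $\tp(t)$ be a free term as in Lemma~\ref{minimal}. The only
right-hand side that rewrites to $\ok$ is $\ok$, and the only terms $v$
with $v\to^*\nu$ are $\mu$ and $\nu$. So a term $v\in\TT(\GG)$ satisfies
$v\to^*\ok$ if and only if
\begin{itemize}
\item $v=\ok$, or $v=g(v_1,v_2)$ with $v_1\in\{\mu,\nu\}$, or
\item $v$ has some root $f_a$ and both its children rewrite to $\ok$.
\end{itemize}
Unfolding this description for $t$ gives a shape $\tau$. Its leaves are
subterms of the first kind and its inner nodes are of the second kind.
We show that $\tau$ is good.

Fix a leaf of $\tau$, at position $o$ of $t$. Put $p=o$ if $t|_o=\ok$
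and $p=o{\cdot}1$ otherwise. Then $p$ is a redex position, so
$\tp(t[\bullet]_p)\to^*u$ for some $u\in\NF$. By the description above,
$t[\bullet]_p$ does not rewrite to $\ok$. So the sequence has no root
step. A step at a symbol $f_a$ produces $\ok$ or $\bot$, neither of
which is in $W$. Descending from the root, we conclude that no step
takes place at an inner node of $\tau$. The bits of these nodes and the
leaves of $\tau$ are therefore normalized separately.

By (E2) each of these bits is a constant in $u$, and hence is $0$ or
$1$. Each leaf of $\tau$ in $t[\bullet]_p$ belongs to $W$, so it has the
form $g(v_1,v_2)$ with $v_1\in\{\mu,\nu,\bullet\}$. The only possible
normal form of $v_1$ is $0$, so by (E1) the leaf cannot be normalized
without a step at its root. That step produces $0$ or $1$. At position
$o$ we have $v_1=\bullet$, so the step uses $g(x,1)\to1$. Thus $u$ is a
decoration in $\NF$ of a labelling of $\tau$ that assigns $1$ to the
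chosen leaf.
\qed
\end{proof}

\begin{theorem}
For $\alpha\in\{\aNV,\aG\}$, membership of left-linear TRSs in
$\CBN_\alpha$ is 2EXPTIME-complete. Hardness holds even when all
right-hand sides are constants.
\end{theorem}
\begin{proof}
By Lemmata~\ref{succinct}, \ref{goodfree}, and~\ref{freegood}, $\MM$
accepts $w$ if and only if $\RR\notin\CBN_\alpha$. The class 2EXPTIME is
closed under complement. The upper bound is that of~\cite{DM09}, or
Theorem~\ref{upper} with $k=n$.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}. Cambridge University Press, 1998.

\bibitem{BCKN15}
H.L.~Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity
problems parameterized by treewidth.
\emph{Information and Computation}, 243:86--111, 2015.

\bibitem{CKS81}
A.K.~Chandra, D.C.~Kozen, and L.J.~Stockmeyer.
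Alternation. \emph{Journal of the ACM}, 28:114--133, 1981.

\bibitem{C00}
H.~Comon.
Sequentiality, monadic second-order logic and tree automata.
\emph{Information and Computation}, 157:25--51, 2000.
Preliminary version in \emph{Proc.\ 10th LICS}, 1995.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, S.~Tison,
and M.~Tommasi.
\emph{Tree Automata Techniques and Applications}. Online book.

\bibitem{DM97}
I.~Durand and A.~Middeldorp.
Decidable call by need computations in term rewriting.
In \emph{Proc.\ 14th CADE}, LNAI 1249, pages 4--18, 1997.

\bibitem{DM05}
I.~Durand and A.~Middeldorp.
Decidable call-by-need computations in term rewriting.
\emph{Information and Computation}, 196:95--126, 2005.

\bibitem{DM09}
I.~Durand and A.~Middeldorp.
On the complexity of deciding call-by-need. arXiv:0901.0869, 2009.

\bibitem{HL91}
G.~Huet and J.-J.~L\'evy.
Computations in orthogonal rewriting systems, I and II.
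In \emph{Computational Logic: Essays in Honor of Alan Robinson},
pages 395--443. MIT Press, 1991.

\bibitem{J96}
F.~Jacquemard.
Decidable approximations of term rewriting systems.
In \emph{Proc.\ 7th RTA}, LNCS 1103, pages 362--376, 1996.

\bibitem{KM91}
J.W.~Klop and A.~Middeldorp.
Sequentiality in orthogonal term rewriting systems.
\emph{Journal of Symbolic Computation}, 12:161--195, 1991.

\bibitem{NT02}
T.~Nagaya and Y.~Toyama.
Decidability for left-linear growing term rewriting systems.
\emph{Information and Computation}, 178:499--514, 2002.

\bibitem{O93}
M.~Oyamaguchi.
NV-sequentiality: A decidable condition for call-by-need computations in
term rewriting systems.
\emph{SIAM Journal on Computing}, 22:114--135, 1993.

\bibitem{RTA}
The RTA list of open problems, Problem~8 (A.~Middeldorp, 1991) and
Problem~80 (H.~Comon, 1995).
\texttt{www.cs.tau.ac.il/\textasciitilde nachum/rtaloop}.

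\bibitem{S90}
H.~Seidl.
Deciding equivalence of finite tree automata.
\emph{SIAM Journal on Computing}, 19:424--437, 1990.

\bibitem{S94}
H.~Seidl.
Haskell overloading is DEXPTIME-complete.
\emph{Information Processing Letters}, 52:57--60, 1994.

\bibitem{SH85}
R.E.~Stearns and H.B.~Hunt III.
On the equivalence and containment problems for unambiguous regular
expressions, regular grammars and finite automata.
\emph{SIAM Journal on Computing}, 14:598--611, 1985.

\end{thebibliography}

\end{document}
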